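\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{PIECEWISE MONOTONE DYNAMICS AND\\ FACTORS OF FINITE AUTOMATA}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{dfn}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{pro}{Proposition}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newcommand{\eps}{\varepsilon}
\newcommand{\Int}{\mathrm{int}\,}

\begin{document}
\maketitle

\begin{abstract}
We determine all piecewise monotone maps of the interval and of the circle which are factors of finite automata. No smoothness is assumed, and the number of turning points is arbitrary. Such a map is a factor of a finite automaton iff the points attracted to cycles of bounded period are dense, and every turning point and endpoint is either asymptotically periodic or linked to a turning point. A sensitive map of this kind is a factor of one-sided shifts of finite type whose entropies come arbitrarily close to its own. The criterion fails for infinitely many turning points, even if every orbit converges to a fixed point.
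\end{abstract}

\section{Introduction}

The tent map of slope $2$ is computed by a machine which only reads its input. The letters say on which side of the turning point the successive iterates lie. For a smaller slope some inputs are inadmissible, and in general no finite memory can tell which. A factor map, however, need not read off the itinerary. If the orbit of a turning point passes close to a turning point, and on the proper side of it, then an inadmissible input can be repaired there by a small jump. When there are several turning points, one of them may repair the inputs of another. There may also be attracting cycles, or whole intervals of monotone dynamics, and to follow these a machine has to write as well as read.

K\r{u}rka \cite{K93} proposed to call a dynamical system simple if it is a factor of a finite automaton with input and output tapes. He proved this for homeomorphisms of the interval, for orientation preserving circle homeomorphisms with rational rotation number, and for $S$-unimodal maps with preperiodic or odd periodic kneading sequence. He disproved it for irrational rotation numbers and at limits of period doubling. In \cite{K94} he covered all finite and periodic kneading sequences. In each of these positive results there is at most one turning point, and it is asymptotically periodic.

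In the present paper we decide the question for every piecewise monotone map of the interval or the circle (Theorem \ref{main}). The map may have any finite number of turning points, wandering intervals, infinitely many attractors, or intervals of periodic points. Two conditions are necessary and sufficient. One says that a dense set of points is attracted to cycles of bounded period. The other is a form of the linking property, which Coven, Kan and Yorke \cite{CKY} and Chen \cite{Chen} used to characterize shadowing for maps of constant slope (see also \cite{GOP}). For sensitive maps the automaton can be replaced by a shift of finite type of nearly the same entropy (Theorem \ref{sens}). In particular, a sensitive piecewise monotone map with shadowing is a factor of a single shift of finite type. The general theorems of Good and Meddaugh \cite{GM} and Peng \cite{Peng} provide an inverse limit of such shifts.

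The proof borrows several ideas. We use puzzle pieces in the manner of Branner and Hubbard \cite{BH}, and follow their images as in Hofbauer's Markov extension \cite{Hof}. Data of small entropy are stored at reserved times, as in the theory of symbolic extensions \cite{BFF}. The resulting code is extended from a subshift to a shift of finite type, in the spirit of Boyle \cite{Boyle}. K\r{u}rka's theorem on interval homeomorphisms is used as an ingredient.

Finally we show that the finiteness of the set of turning points is essential. There is an interval map whose orbits are all monotone and convergent, and which is not a factor of any finite automaton (Theorem \ref{counter}).

\section{Finite automata}

A dynamical system $(X,F)$ is a continuous self-map of a compact metric space. A homomorphism is a continuous map commuting with the dynamics, and a factor is the image of a surjective homomorphism. We write $\sigma$ for the one-sided shift.

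\begin{dfn}[\cite{K93}]
Let $A_1,\dots,A_l$ be finite alphabets, $\Pi=\prod A_i$ and $X=\prod A_i^{\mathbb N}$. Each coordinate of $X$ is declared to be an input tape or an output tape. A finite automaton is a map $F:X\to X$ which acts according to the vector of first letters, an element of $\Pi$. It leaves each input tape alone or removes its first letter. It leaves each output tape alone or writes a letter in front of it.
\end{dfn}

We also allow a finite set of control states, on which the moves may depend and which is updated at each step. Such a machine is a factor of a finite automaton, since the state can be kept as the first letter of one more output tape.

\begin{dfn}
A point $x$ is asymptotically periodic, if $F^{pn}(x)$ converges as $n\to\infty$ for some $p>0$. The system settles, if there is one $p>0$ such that $F^{pn}(x)$ converges for a dense set of $x$. It has shadowing, if for each $\eps>0$ there is $\zeta>0$ such that any sequence with $d(F(u^i),u^{i+1})<\zeta$ for all $i$ stays within $\eps$ of some orbit.
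\end{dfn}

A factor of a system which settles also settles. The second assertion below is the analogue of Walters' result for shifts of finite type \cite{Wal}. We write $u\approx_k u'$ if corresponding tapes of $u$ and $u'$ agree in their first $k$ letters.

\begin{pro}\label{aut}
Every finite automaton settles and has shadowing.
\end{pro}
Proof: The configurations with eventually constant input tapes are dense. Along the orbit of such a configuration the input tapes eventually stop changing. From then on the vector of first letters is iterated by a fixed self-map of $\Pi$, so it is eventually periodic with period dividing $p=|\Pi|!$. Each output tape then receives the same word, possibly empty, every $p$ steps. Thus $F^{pn}$ converges.

Let $k\ge1$ and $F(u^i)\approx_k u^{i+1}$ for all $i$. Fix an input tape, and let $d_i$ be the number of $j<i$ such that $F$ removes a letter from this tape of $u^j$. Place the first $k$ letters of this tape of $u^i$ at positions $d_i,\dots,d_i+k-1$. These words agree on their overlaps, so one infinite sequence contains them all. Let $z$ have these sequences as input tapes, and the output tapes of $u^0$. By induction $F^i(z)\approx_k u^i$. $\Box$

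\section{Piecewise monotone systems}

Let $M$ be a compact interval or the circle $\mathbb R/\mathbb Z$. On the circle, images of intervals and their lengths are taken in the universal cover. Whenever we cut $M$ into short intervals, we take them so short that they and the images under consideration have length below $1/4$, and treat them as real intervals. A point lands in a set if some iterate of it belongs to that set.

\begin{dfn}
A system $(M,f)$ is piecewise monotone, if $M$ is a finite union of closed intervals on each of which $f$ is injective. A turning point is an interior point at which $f$ is not locally injective. The finite set $C$ consists of the turning points and the endpoints of $M$, if there are any.
\end{dfn}

The preimage of a countable set under $f$ is countable. A germ $v$ is a point of $M$ together with a side on which $M$ has points. We denote by $v^\eps$ the set of points on that side at a distance in $(0,\eps)$, and say that $v$ lies in a set if $v^\eps$ does for small $\eps$. The map $f$ takes germs to germs. All germs at a point $c\in C$ have the same image. We denote their $m$-th image by $v_m(c)$, $m\ge1$. It is a germ at $c_m=f^m(c)$. If $c$ is an endpoint, $v_0(c)$ is its only germ.

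\begin{dfn}
A point $c\in C$ is linked, if for every $\eps>0$ there is $m\ge1$ such that $v_m(c)^\eps$ contains a turning point.
\end{dfn}

\begin{thm}\label{main}
For a piecewise monotone system $(M,f)$ the following are equivalent.
\begin{enumerate}
\item[(a)] It is a factor of a finite automaton.
\item[(b)] It settles, and it is a factor of a system with shadowing.
\item[(c)] It settles, and every point of $C$ is asymptotically periodic or linked.
\end{enumerate}
\end{thm}

By Proposition \ref{aut}, (a) implies (b). In this section we show that (b) implies (c). Sections 4--7 show that (c) implies (a).

\begin{lem}\label{W}
Suppose that $(M,f)$ settles. There are $\delta>0$, an iterate $g$ of $f$, and finitely many nondegenerate closed intervals $B$, each mapped increasingly into itself by $g$, whose union $W$ satisfies $f(W)\subseteq W$ and the following.
\begin{enumerate}
\item[(i)] If all iterates of a nondegenerate interval $J$ are shorter than $\delta$, then all points of $J$ are asymptotically periodic, and some of them land in $\Int W$.
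\item[(ii)] An asymptotically periodic point of $C$ has a finite orbit or lands in $W$.
\end{enumerate}
\end{lem}
Proof: Choose $p$ such that $f^{pn}$ converges on a dense set and at all asymptotically periodic points of $C$. Put $g=f^{2p}$. Cut $M$ by a finite set $D$, containing its endpoints, into short closed intervals $H$ on which $g$ is injective. If $g$ is increasing on $H$, put
\[ B_H=\{x\in H\mid g^n(x)\in H \mbox{ for all } n\}. \]
This set is empty, a point, or a closed interval. As the intervals $B$ take all $f^i(B_H)$ with $i<2p$ and $B_H$ nondegenerate. All points of $W$ are asymptotically periodic.

Choose $\delta$ so small that the $2\delta$-neighbourhood $U$ of any fixed point $z$ of $f^p$ contains at most one point of $D$, and only one which is fixed by $f^p$. Suppose that the $g$-orbit of $x$ eventually stays in $U$. If $U\cap D=\emptyset$, then $U$ lies in one $H$. On this $H$ the map $g$ is increasing, being near $z$ the square of a monotone map. So $x$ lands in $B_H$. If $U\cap D=\{z'\}$, then $f^p$ acts on the at most two germs at $z'$, so $g$ fixes the $g$-image of each of them. Hence $x$ lands on $z'$, or its $g$-orbit eventually stays in one $H$ adjacent to $z'$ on which $g$ is increasing. In all cases $x$ lands in $W$ or in a fixed finite set of periodic points. This gives (ii).

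The interval $J$ in (i) contains a point $y$ with $f^{pn}(y)\to z$ for some $z$, so the argument applies to every $x\in J$. Only countably many $x$ land in the finite set or in $\partial W$. $\Box$

\begin{lem}\label{unlinked}
Let $(M,f)$ be a factor of a system with shadowing. Suppose that $c\in C$ has an infinite orbit and is not linked. Then for each $\eta>0$ some $c_m$ is an endpoint of a nondegenerate interval whose iterates are all shorter than $\eta$.
\end{lem}
Proof: Write $v_m=v_m(c)$. We may take $\eta$ smaller than the distances between points of $C$, and so small that no $v_m^\eta$, $m\ge1$, contains a turning point. Let $\varphi:(X,F)\to(M,f)$ be the factor map and $\varphi(u)=c$. By compactness there are distinct $n,m\ge1$ such that $F^n(u)$ and $F^m(u)$ are as close as we wish, and $v_n,v_m$ point in the same direction. Since $c_n\ne c_m$, we can name them so that $c_n\in v_m^\eta$. Shadowing the sequence
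\[ u,\dots,F^{n-1}(u),F^m(u),F^{m+1}(u),\dots \]
we get an $f$-orbit $(q_i)$ with $|q_i-c_i|<\eta$ for $i<n$, and $|q_{n+i}-c_{m+i}|<\eta$ for $i\ge0$.

By induction on $i=1,\dots,n$, the point $q_i$ equals $c_i$ or lies on the side $v_i$ of it, because no turning point lies strictly between $c_{i-1}$ and $q_{i-1}$. Hence $q_n\in v_m^\eta$. In the same way $q_{n+i}\in v_{m+i}^\eta$, and $f^i$ maps the interval between $c_m$ and $q_n$ onto the interval between $c_{m+i}$ and $q_{n+i}$. $\Box$

\medskip
Assume (b). If $c\in C$ were neither asymptotically periodic nor linked, Lemma \ref{unlinked} with $\eta=\delta$ would contradict Lemma \ref{W}(i). Thus (b) implies (c).

\section{Monotone intervals}

From here to the end of Section 7 we assume (c), and fix $\delta$, $g$ and $W$ from Lemma \ref{W}.

\begin{dfn}
A closed interval $T$ is realizable, if there are an automaton $Y_T$ with a distinguished initial control state, and a homomorphism $\chi_T:Y_T\to(M,f)$ which maps the configurations in the initial state onto $T$.
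\end{dfn}

\begin{lem}\label{real}
Every nondegenerate closed subinterval of one of the intervals $B$ can be cut into at most three realizable intervals.
\end{lem}
Proof: It suffices to realize the parts for $g=f^r$. Indeed, we may then add a counter $i$ modulo $r$ to the control, let the automaton move only when $i=r-1$, and send $(u,i)$ to $f^i\chi(u)$.

Cut the interval at its leftmost and rightmost fixed points of $g$. A part $T=[a,b]$ with both endpoints fixed is invariant. It is realizable because every homeomorphism of a compact interval into itself is a factor of a finite automaton \cite[Theorem 2]{K93}.

In any other part we may assume by symmetry that $g(x)>x$ for $a<x<b$. Put $T'=T$ if $a$ is not fixed, and $T'=[g^{-1}(b),b]$ if it is. Then $g^n$ converges uniformly on $T'$ to a fixed point $q$. Let $\theta$ map $\{0,1\}^{\mathbb N}$ continuously onto $T'$. The automaton has a tape $u$ which never moves, a binary output tape, and two states. It writes $1$ on entering the second state, and then writes $0$ forever. In the second state put $\chi=g^{n+1}\theta(u)$ if the output begins with $0^n1$, and $\chi=q$ if it is $0^\infty$.

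If $a$ is not fixed, the automaton leaves the initial state at once, and in that state $\chi=\theta(u)$. If $a$ is fixed, then in the initial state it removes letters from a binary input tape, and leaves on removing a $1$. In that state put $\chi=g^{-n}\theta(u)$ if the input begins with $0^n1$, and $\chi=a$ if it is $0^\infty$. In both cases $\chi$ is a homomorphism with the required image. $\Box$

\section{Grids}

The next lemma holds for every piecewise monotone system and every $\delta>0$.

\begin{lem}\label{cells}
Cut $M$ into finitely many closed cells shorter than $\delta/3$. Let $J$ be a nondegenerate interval such that every nondegenerate subinterval of every iterate of $J$ has an iterate of length at least $\delta$. Then some iterate of $J$ contains a cell in whose interior there is a periodic point whose orbit misses $C$.
\end{lem}
Proof: The cells contained in iterates of $J$ form a nonempty finite family. In the interior of each of them choose a nondegenerate closed interval which misses the finitely many periodic orbits meeting $C$. Some iterate of this interval contains a cell of the family. Repeating this step until a cell recurs, we find a chosen interval which is covered by one of its own positive iterates. It contains a periodic point. $\Box$

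\begin{lem}\label{dense}
The points whose orbit misses $C$, and either is finite or meets $\Int W$, are dense.
\end{lem}
Proof: Let $J$ be an open interval. If a point of $J$ lands in $\Int W$, then an open set of points does, and all but countably many of their orbits miss $C$. Otherwise Lemmas \ref{W} and \ref{cells} give a periodic point $q$ in the interior of some $f^n(J)$, whose orbit misses $C$. There is $y\in J$ at which $f^n$ crosses the value $q$. The orbit of $y$ misses $C$, since otherwise $f^n$ would have a local extremum at $y$. $\Box$

\medskip
Call $c\in C$ \emph{inactive} if some $v_m(c)$ lies in $W$, and \emph{active} otherwise. The germs $v_m(c)$ of active points are called active. Points of $C\cap W$ are inactive, and so are the points of $C$ on the orbit of an inactive point.

An active point with an infinite orbit does not land in $W$, since it could only remain in the finite set $\partial W$. By Lemma \ref{W}(ii) and (c), it is linked. It does not come close to inactive turning points, because these have neighbourhoods which land in $W$. So it is linked to active turning points.

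We now choose a finite set $E$. Take the endpoints of the intervals $B$ and the inactive points. Add finitely many points from Lemma \ref{dense}, so that $M$ is cut into intervals shorter than $\delta$ and than the distances between points of $C$. Add the orbits of all these points up to their first visit to $\Int W$. Finally add points of $\Int W$ according to Lemma \ref{real}, so that $W$ is cut into realizable intervals. Then $E$ contains no active point, and $f(E\setminus\Int W)\subseteq E$.

\begin{dfn}
The grids are $G_0=E$ and
\[ G_{k+1}=G_k\cup\{x\notin W\cup C\mid f(x)\in G_k\}. \]
The closures of the components of $M\setminus G_k$ are the pieces of depth $k$. A piece is terminal if it lies in $W$, and outer otherwise. A piece of depth $k$ is captured, if $f^k$ maps it into $W$.
\end{dfn}

Terminal pieces are the same at all depths. Outer pieces miss $\Int W$. An endpoint of a piece is a grid point or an active endpoint of $M$. An active point $c$ belongs to exactly one piece $P_k(c)$ of depth $k$.

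\begin{lem}\label{grid}
\begin{enumerate}
\item[(i)] We have $f(G_{k+1}\setminus\Int W)\subseteq G_k$, and $f$ maps each outer piece $P$ of depth $k+1$ into a piece of depth $k$. Either $f$ is injective on $P$, or an active turning point divides $P$ into two halves with the same image.
\item[(ii)] A captured piece contains no active point and no active germ, and its interior meets no grid.
\item[(iii)] The greatest length of an uncaptured piece of depth $k$ tends to $0$.
\end{enumerate}
\end{lem}
Proof: (i) The inclusion follows by induction. No interior point of $P$, except possibly an active turning point $c$, is mapped into $G_k$. If there is no such $c$, we are done. If there is, both endpoints of $P$ are grid points. The images of the two halves start at $f(c)$ in the same direction, end in $G_k$, and have no point of $G_k$ in their interiors. So they coincide.

It follows that $f^k$ maps a piece of depth $k$ either into $W$ or into an outer piece of depth $0$.

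(ii) The first assertion follows from the definition of active points. For the second use induction on the depth. It holds for terminal pieces. A captured outer piece is mapped injectively into a captured piece of smaller depth, and a grid point in its interior would go to a grid point in the interior of that piece.

(iii) Otherwise there is a nested sequence of uncaptured pieces of all depths with a nondegenerate intersection $J$. All iterates of $J$ lie in outer pieces of depth $0$. They are shorter than $\delta$ and miss $\Int W$, contrary to Lemma \ref{W}(i). $\Box$

\section{Tracks and their codes}

A point $y$ is \emph{generic} if its orbit misses $C$ and all grids. All but countably many points are generic. Write $y_t=f^t(y)$, let $\tau\le\infty$ be the first time with $y_\tau\in W$, and put $\bar y_t=y_{\min(t,\tau)}$. Let $P_k(\bar y_t)$ be the piece of depth $k$ containing $\bar y_t$. It is captured iff $\tau\le t+k$.

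Let $\iota_t$ be the interval containing $\bar y_t$ in the partition of $M$ by $E\cup C$. The letters $\iota_t,\dots,\iota_{t+k}$ determine $P_k(\bar y_t)$. This follows by induction on $k$. If two generic points of the same nonterminal $\iota_t$ are mapped into one piece of depth $k-1$, then by Lemma \ref{grid}(i) no point of $G_k$ separates them.

\begin{dfn}
A schedule is a sequence of integers $\kappa(t)\ge1$ with $\kappa(t)-\kappa(t+1)\in\{0,1\}$. The track of $y$ with schedule $\kappa$ is the sequence of intervals
\[ R_0=P_{\kappa(0)}(y_0),\qquad R_{t+1}=f(R_t)\cap P_{\kappa(t+1)}(y_{t+1})\quad(t<\tau), \]
and $R_t=R_\tau$ for $t>\tau$. A time $t$ is a fold at $c$, if the turning point $c$ is interior to $R_t$.
\end{dfn}

\begin{lem}\label{track}
The interval $R_t$ contains $\bar y_t$ in its interior, and has at most one endpoint outside $G_{\kappa(t)}$. Let the state $s_t$ be the germ at that endpoint which lies in $R_t$, and let $s_t$ be blank if there is no such endpoint. Then $s_0$ is blank or $v_0(c)$ for an active endpoint $c$. After a fold at $c$, the state $s_{t+1}$ is blank or $v_1(c)$. At all other times $s_{t+1}$ is blank or $f(s_t)$, where the image of blank is blank. If $P_{\kappa(t)}(\bar y_t)$ is captured, then $R_t$ is this whole piece.
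\end{lem}
Proof: The assertions about $R_0$ are clear. Let $t<\tau$. By induction $R_t$ shares a grid endpoint with its piece. At a fold at $c$ it therefore contains a whole half of the piece. By Lemma \ref{grid}(i), $f(R_t)$ then extends from $c_1$ to a point of $G_{\kappa(t)-1}\subseteq G_{\kappa(t+1)}$. At other times $f$ is injective on $R_t$, and maps its grid endpoints into $G_{\kappa(t+1)}$.

In both cases $y_{t+1}$ is interior to $f(R_t)$, hence to $R_{t+1}$. An endpoint of $R_{t+1}$ outside $G_{\kappa(t+1)}$ is an endpoint of $f(R_t)$. This gives the rules for the states. All nonblank states are thus active germs, and the last assertion follows from Lemma \ref{grid}(ii). $\Box$

\medskip
In particular, $R_t$ is determined by its piece and its state. We now choose four sequences of constants, independent of $y$. Fix an integer $\lambda\ge1$. Its value will matter only in Theorem \ref{sens}.

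Call $t$ an \emph{event} if $s_{t+1}\ne f(s_t)$. An event is a fold, or a time at which the state turns blank, and between two events of the second kind there is a fold. Suppose that folds at the same point are more than $\gamma$ apart. Then among $L$ consecutive times there are at most $r=2|C|(L/\gamma+1)+1$ events. The number of state sequences of length $L$ with a given first state is therefore at most
\[ \sum_{i\le r}\binom Li(|C|+1)^i . \]
The exponential growth rate of this bound in $L$ tends to $0$ as $\gamma\to\infty$. For each $j\ge0$ choose $\gamma_j$ so that the bound is at most $2^{L/2^{j+\lambda+3}}$ for all large $L$.

Next choose depths $1\le k_0<k_1<\cdots$ such that no active turning point $c$ is interior to $f^i(P_{k_j}(c))$ for $1\le i\le\gamma_j$. This is possible, even for periodic $c$, because $P_k(c)$ shrinks to $c$ and its $i$-th image lies on one side of $c_i$. Since $R_{t+i}\subseteq f^i(R_t)$ before time $\tau$, folds at the same point are more than $\gamma_j$ apart on any track with $\kappa\ge k_j$.

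By linking, choose $\mu_0\le\mu_1\le\cdots$ with the following property. For each active $c$ with an infinite orbit there are $1\le m\le\mu_j$ and an active turning point $c'$, such that $c_m$ is interior to $P_{k_j}(c')$ and $c'$ lies strictly on the side $v_m(c)$ of $c_m$. For this $m$,
\begin{equation}\label{absorb}
s_t=v_m(c)\ \mbox{ and }\ \kappa(t)\le k_j\quad\Longrightarrow\quad t\mbox{ is a fold},
\end{equation}
because $R_t$ extends from $c_m$ to the next grid point, which lies beyond $c'$. Let $S_j$ be the finite set consisting of blank, all germs $v_m(c)$ with $c\in C$ of finite orbit, and all germs $v_m(c)$ with $m\le\mu_{j+2}$.

Finally choose powers of two $L_1<L_2<\cdots$ with
\[ L_{i+1}\ge2L_i+k_{i+1}+\mu_{i+2}. \]
Take them so large that $L=L_{j+1}$ is divisible by $2^{j+\lambda+1}$, is large in the sense of the choice of $\gamma_j$, and satisfies $|S_j|\le2^{L/2^{j+\lambda+3}}$. For $d\ge0$, $i\ge1$ and $j\ge0$ put
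\[ e_i(d)=(\lfloor d/L_i\rfloor-1)L_i,\qquad
\kappa_{j,d}(t)=\max\bigl\{k_j,\ k_i-(t-e_i(d))^+\ :\ i>j\bigr\}. \]
Since $d-2L_i<e_i(d)\le d-L_i$, we have
\begin{equation}\label{space}
e_i(d)-e_{i+1}(d)\ge k_{i+1}+\mu_{i+2}.
\end{equation}
Only finitely many terms in the maximum are positive, and $\kappa_{j,d}$ is a schedule. It is nondecreasing in $d$, and depends on $d$ only through $\lfloor d/L_{j+1}\rfloor$. Let $R^{j,d}$ be the corresponding track.

\begin{lem}\label{finite}
For $t\ge e_{j+1}(d)$ the state of $R^{j,d}_t$ belongs to $S_j$.
\end{lem}
Proof: Suppose that the state is not blank. Let $t_0$ be the last fold before $t$, or $0$ if there is none. By Lemma \ref{track} there is an active $c$ such that the state at time $t_0+m$ is $v_m(c)$ for $0<m\le t-t_0$. We may assume that $t>t_0$ and that $c$ has an infinite orbit.

Let $i>j$ be the least index with $t_0\ge e_i(d)$. By (\ref{space}), $\kappa_{j,d}\le k_i$ from time $t_0$ on. There is no fold strictly between $t_0$ and $t$, so (\ref{absorb}) gives $t-t_0\le\mu_i$. If $i\ge j+3$, then $t_0<e_{i-1}(d)$ and $t\ge e_{i-2}(d)$, so $t-t_0>\mu_i$ by (\ref{space}). Hence $i\le j+2$. $\Box$

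\begin{pro}\label{code}
To each generic $y$ one can assign closed intervals $Q^n_t$, $n,t\ge0$, and a sequence $x(y)=x_0x_1\dots$ over a fixed finite alphabet, with the following properties. The integers $N(0)<N(1)<\cdots$ below do not depend on $y$.
\begin{enumerate}
\item[(i)] $\bar y_t\in Q^{n+1}_t\subseteq Q^n_t$, and $Q^n_{t+1}\subseteq f(Q^{n+1}_t)$ if $t<\tau$.
\item[(ii)] $Q^n_t\subseteq P_k(\bar y_t)$ for a depth $k<N(n)$, with equality if this piece is captured. The depth tends to infinity with $n$, uniformly in $y$ and $t$.
\item[(iii)] The letter $x_t$ includes $\iota_t$. The word $x_t\dots x_{t+N(n)-1}$ determines $Q^n_t$, by a rule independent of $y$ and $t$.
\end{enumerate}
\end{pro}
Proof: Put $Q^n_t=R^{0,t+n}_t$. A larger schedule gives a smaller track, so these intervals decrease with $n$. The intervals $Q^{n+1}_t$ and $Q^n_{t+1}$ are consecutive on one track. This proves (i). The depth $\kappa_{0,t+n}(t)$ is at least $k_j$ when $n\ge2L_j$. Its $i$-th term is at most $k_i+n-L_i$, so it is bounded in terms of $n$. With Lemma \ref{track} this gives (ii), provided $N(n)$ is large.

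Let $\nu(t)$ be the exponent of $2$ in $t+1$, and put $\rho_t=\nu(t)\bmod 2$. For every $i$, a bounded number of the letters $\rho_t,\rho_{t+1},\dots$ determine $t\bmod2^i$. Indeed, the letter $1$ occurs among any four consecutive letters, and only at odd times. The subsequence at odd times is $\rho$ with $0$ and $1$ exchanged, so induction applies.

The blocks of level $j$ are the time intervals $[\beta L_{j+1},(\beta+1)L_{j+1})$, $\beta\ge0$. The \emph{record} of block $\beta$ consists of the state sequences, during this block, of the two tracks $R^{j,d}$ with $\lfloor d/L_{j+1}\rfloor\in\{\beta,\beta+1\}$. By Lemma \ref{finite} and the choice of the constants, there are at most $2^{L_{j+1}/2^{j+\lambda+1}}$ possible records of level $j$. Each block of level $j$ contains exactly $L_{j+1}/2^{j+\lambda+1}$ times with $\nu(t)=j+\lambda$. Using a fixed injective binary code, write the record of block $\beta$ at these times in block $\beta+1$. Do this for all $j$, and put $0$ at the unused times. This defines a binary sequence $b_t$. Put $x_t=(\iota_t,\rho_t,b_t)$.

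To recover $Q^n_t$, put $d=t+n$. The number $e_i(d)-t$ depends only on $n$ and on $t\bmod L_i$. So boundedly many letters from $x_t$ onwards determine the depth $\kappa_{0,d}(t)$, and then the piece. They also determine the least $j\ge0$ with $e_{j+1}(d)<t$.

If $j\ge1$, then $t\le e_j(d)$. Hence $L_j\le n$, and $\kappa_{0,d}=\kappa_{j,d}$ up to time $t$. So in every case $j$ is bounded in terms of $n$, and $Q^n_t=R^{j,d}_t$. Moreover $\lfloor d/L_{j+1}\rfloor-\lfloor t/L_{j+1}\rfloor$ is $0$ or $1$, and the letters $\rho$ tell which. The state of $R^{j,d}_t$ is therefore part of the record of the block containing $t$, which can be read in the next block. $\Box$

\section{The automaton}

Let ${\cal L}$ be the set of finite words which occur in the sequences $x(y)$. Fix $N^*\ge N(1)$. Let $\Sigma$ be the shift of finite type consisting of the one-sided sequences whose subwords of length $N^*$ all belong to ${\cal L}$.

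For $x\in\Sigma$ let $\tau(x)\le\infty$ be the first position whose component $\iota$ is a terminal piece. Put
\[ n(x)=\sup\{n\mid x_0\dots x_{N(n)-1}\in{\cal L}\},\qquad 1\le n(x)\le\infty. \]
For finite $n\le n(x)$, Proposition \ref{code}(iii) assigns to $x$ an interval $Q^n(x)$. These intervals are nested. Their intersection $K(x)$ is a closed interval or a point. If $\tau(x)=0$, it is the terminal piece named by $x_0$. Otherwise it lies in an outer piece of depth $0$.

\begin{lem}\label{K}
\begin{enumerate}
\item[(i)] If $\tau(x)>0$, then $K(\sigma x)\subseteq f(K(x))$.
\item[(ii)] If $K$ is not constant near $x$, then $\tau(x)=\infty$, and for each $\eps>0$ all values of $K$ near $x$ lie in one interval shorter than $\eps$.
\end{enumerate}
\end{lem}
Proof: (i) Let $1\le n\le n(x)$. The prefix of $x$ of length $N(n)$ occurs in some $x(y)$ at a time $t<\tau$. Since $N(n)-1\ge N(n-1)$, we get
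\[ K(\sigma x)\subseteq Q^{n-1}(\sigma x)=Q^{n-1}_{t+1}\subseteq f(Q^n_t)=f(Q^n(x)). \]
Intersect over $n$, using compactness.

(ii) If $n(x)<\infty$, then $n(\cdot)$ and $K$ are constant near $x$. Let $n(x)=\infty$ and $\tau(x)<\infty$. Choose $n_0$ such that for $n\ge n_0$ the depth in Proposition \ref{code}(ii) is at least $\tau(x)$. Let $x'$ agree with $x$ in the first $N(n_0)$ letters, and let $n_0\le n\le n(x')$. Then $Q^n(x')$ is a captured piece. By Lemma \ref{grid}(ii), it is the piece of depth $\tau(x)$ determined by the first $\tau(x)+1$ letters. So $K$ is again constant near $x$.

In the remaining case $n(x)=\tau(x)=\infty$. The intervals $Q^n(x)$ lie in uncaptured pieces of growing depth, so their lengths tend to $0$. Each of them contains $K(x')$ for all $x'$ near $x$. $\Box$

\medskip
A closed interval or point $J$ in an outer piece contains at most one turning point. So $f$ maps some subinterval of $J$ injectively onto $f(J)$. Fix such a subinterval for each $J$, and let $\psi_J:f(J)\to J$ be the inverse. For finite $n\le\tau(x)$ put
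\[ \Psi_n^x=\psi_{K(x)}\circ\cdots\circ\psi_{K(\sigma^{n-1}x)},\qquad I_n(x)=\Psi^x_n(K(\sigma^nx)). \]
By Lemma \ref{K}(i) the sets $I_n(x)$ are defined and nested.

Let $n<\tau(x)$. For $i\le n$, the map $f^i$ takes $I_n(x)$ injectively into an outer piece of depth $0$. By Lemma \ref{grid}(i), no point of $G_n$ is interior to $I_n(x)$. So $I_n(x)$ is a point or lies in an uncaptured piece of depth $n$. By Lemma \ref{grid}(iii) its length is at most $\eps_n$, where $\eps_n\to0$ does not depend on $x$.

Give the automata $Y_T$ of the terminal pieces disjoint sets of tapes, and let $\Omega$ be the space of contents of all these tapes. For $\omega\in\Omega$ let $\chi_T(\omega)$ be the value of $\chi_T$ in the initial state. Define $\varphi:\Sigma\times\Omega\to M$ as follows. If $\tau(x)=\infty$, let $\varphi(x,\omega)$ be the only point of $\bigcap_nI_n(x)$. If $\tau(x)<\infty$ and $T=K(\sigma^{\tau(x)}x)$, put
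\[ \varphi(x,\omega)=\Psi^x_{\tau(x)}(\chi_T(\omega)). \]
Then $\varphi(x,\omega)\in I_n(x)\subseteq K(x)$ for $n\le\tau(x)$. If $\tau(x)>0$, then
\begin{equation}\label{eq}
\varphi(x,\omega)=\psi_{K(x)}\varphi(\sigma x,\omega),\qquad f\varphi(x,\omega)=\varphi(\sigma x,\omega).
\end{equation}

\begin{lem}\label{phi}
The map $\varphi$ is continuous and surjective.
\end{lem}
Proof: Consider $(x',\omega')$ near $(x,\omega)$. If $\tau(x)<\infty$, then $K$ is constant near each $\sigma^ix$, so $\varphi(x',\omega')$ is a fixed continuous function of $\omega'$.

Let $\tau(x)=\infty$. If $K$ is constant near every $\sigma^ix$, then for any given $n$ we have $\varphi(x',\omega')\in I_n(x')=I_n(x)$ when $x'$ is close to $x$. This interval has length at most $\eps_n$. Otherwise let $i$ be the first index such that $K$ is not constant near $\sigma^ix$. By Lemma \ref{K}(ii), $\varphi$ is continuous at $(\sigma^ix,\omega)$. For $x'$ close to $x$ we have $\varphi(x',\omega')=\Psi^x_i\varphi(\sigma^ix',\omega')$, and $\Psi_i^x$ is continuous. Thus $\varphi$ is continuous.

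Let $y$ be generic and $x=x(y)$. Then $n(\sigma^tx)=\infty$ and $\bar y_t\in K(\sigma^tx)$ for all $t$. If $\tau=\infty$, then $K(x)=\{y\}$. If $\tau<\infty$, then for $t<\tau$ the set $K(\sigma^tx)$ is a captured piece. The map $f$ is injective on it, so $\psi_{K(\sigma^tx)}(y_{t+1})=y_t$. Choosing $\omega$ with $\chi_T(\omega)=y_\tau$, we get $\varphi(x,\omega)=y$. The image of $\varphi$ is compact and dense, so it is $M$. $\Box$

\medskip\noindent
Proof of Theorem \ref{main}: It remains to build the automaton. It has the tapes of all $Y_T$, and one more input tape over the alphabet of $\Sigma$. Its control states are the states of the $Y_T$, and the words of ${\cal L}$ of length $N^*$ whose first letter is not terminal.

In a state $w=w_0\dots w_{N^*-1}$ it removes a letter $a$ from the new tape and forms the word $w'=w_1\dots w_{N^*-1}a$. If $w'\notin{\cal L}$, it replaces $a$ by a letter, depending only on $w$, for which $w'\in{\cal L}$. Such a letter exists, since words of ${\cal L}$ extend to the right. If $w'$ begins with a terminal piece $T$, the automaton passes to the initial state of $Y_T$, and from then on acts as $Y_T$. Otherwise it passes to the state $w'$.

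If the rule for forming words is continued forever, then $w$ and the content of the new tape determine a sequence $x\in\Sigma$. This dependence is continuous, and every $x$ with $\tau(x)>0$ arises. Map a configuration in state $w$ to $\varphi(x,\omega)$, and a configuration in a state of $Y_T$ by $\chi_T$. By (\ref{eq}) and Lemma \ref{phi}, this is a surjective homomorphism onto $(M,f)$. $\Box$

\section{Sensitive and smooth systems}

A system $(M,f)$ is sensitive, if there is $\delta>0$ such that every nondegenerate interval has an iterate of length at least $\delta$. We write $h(f)$ for topological entropy.

\begin{thm}\label{sens}
For a sensitive piecewise monotone system $(M,f)$ the following are equivalent.
\begin{enumerate}
\item[(a)] It is a factor of a finite automaton.
\item[(b)] It is a factor of a system with shadowing.
\item[(c)] Every point of $C$ has a finite orbit or is linked.
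\item[(d)] For each $\eps>0$ it is a factor of a one-sided shift of finite type with entropy less than $h(f)+\eps$.
\end{enumerate}
\end{thm}
Proof: Proposition \ref{aut} and Lemma \ref{unlinked} give (a)$\Rightarrow$(b)$\Rightarrow$(c). The reading rule of Section 7 shows that any one-sided shift of finite type is a factor of a finite automaton, so (d)$\Rightarrow$(a).

Assume (c). In each cell of Lemma \ref{cells} which contains a periodic point, choose one. Every nondegenerate interval contains a point landing on a chosen one, so the system settles. The set $W$ is empty. Indeed, an interval $B$ would contain intervals whose iterates are all arbitrarily short: a short interval of fixed points of $g$, or the interval between a late term of a nonconstant $g$-orbit and its limit. Thus $\varphi$ is a factor map from $\Sigma$ onto $M$.

Let $a_N$ be the number of words $\iota_t\dots\iota_{t+N-1}$. By Misiurewicz and Szlenk \cite{MS}, the number of itineraries of length $N$, for a finite partition into intervals on which $f$ is injective, has exponential growth rate $h(f)$. So $\limsup N^{-1}\log a_N\le h(f)$. At times with $\nu(t)<\lambda$, the pair $(\rho_t,b_t)$ is determined by $t\bmod2^\lambda$. Hence ${\cal L}$ has at most $a_N2^\lambda4^{N/2^\lambda+1}$ words of length $N$. The entropy of $\Sigma$ is at most $1/N^*$ times the logarithm of this number for $N=N^*$. Choose first $\lambda$ and then $N^*$ large. $\Box$

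\medskip
The $\eps$ in (d) cannot be omitted. Shifts of finite type have only countably many entropies, while the tent map of slope $s$ has entropy $\log s$, and has shadowing for almost every $s\in[\sqrt2,2]$ by \cite{CKY}.

With several turning points, linking does not require recurrence. Let $f$ be the full tent map on $[0,1]$, and put $f(x)=z(1-|2x-3|)$ on $[1,2]$, where $0<z\le1$. This system is sensitive. All points of $C$ except the nonrecurrent point $c=3/2$ have finite orbits. If the orbit of $z$ is infinite and stays away from $1/2$ and $1$, then $c$ is not linked, and $f$ is not a factor of a finite automaton.

If the orbit of $z$ is dense in $[0,1]$, then $c$ is linked, and $f$ is a factor of a shift of finite type. To see this, take $z'\in(1/2,1/2+\eps)$ with $f^i(z')=1/2$, and take $c_m$ just to the left of $z'$. If $v_m(c)$ points to the left, then $1/2\in v_m(c)^\eps$. Otherwise $1/2\in v_{m+i}(c)^\eps$.

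We now express settling in classical terms. A cycle of intervals of period $r$ consists of nondegenerate closed intervals $J_0,\dots,J_{r-1}$ with disjoint interiors and $f(J_i)\subseteq J_{i+1\bmod r}$. A nondegenerate interval is wandering, if its iterates are pairwise disjoint and it contains no asymptotically periodic point.

\begin{pro}\label{classic}
A piecewise monotone map of an interval settles iff it has no wandering interval and the periods of its cycles of intervals are bounded.
\end{pro}
Proof: If $f^{pn}$ converges on a dense set, there is no wandering interval. Moreover, for any cycle of intervals, some periodic orbit with at most $p$ points meets all its intervals. So $r\le2p$.

Conversely, let $P$ bound the periods, and let $J$ be a nondegenerate interval. We find $r\le P$ and a point of $J$ at which $f^{rn}$ converges. Then $p=P!$ works.

Suppose first that $f^a(J)$ meets a later iterate of $J$. The components of $\bigcup_{i\ge a}f^i(J)$ are permuted cyclically, and their closures form a cycle of some period $r\le P$. If a component contains a fixed point of $f^r$, then a point of $J$ lands on it. If not, all $f^r$-orbits in that component are monotone, and so converge.

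If the iterates of $J$ are disjoint, then $J$ contains a point with an infinite orbit which converges to a periodic orbit, of period $r$ say. As in Lemma \ref{W}, its $f^{2r}$-orbit eventually approaches its limit $q$ monotonically. So there are arbitrarily short $f^{2r}$-invariant intervals with endpoint $q$. A sufficiently short one generates a cycle of intervals of period at least $r$. Hence $r\le P$. $\Box$

\medskip
Call $f$ infinitely renormalizable, if there are cycles of intervals of arbitrarily large period with a turning point in the interior of one of their intervals.

\begin{cor}
Let $f$ be a $C^\infty$ map of a compact interval whose critical points all have finite order, for instance a nonconstant real analytic map. Then $f$ is a factor of a finite automaton iff it is not infinitely renormalizable, and every turning point and endpoint is asymptotically periodic or linked.
\end{cor}
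Proof: By Martens, de Melo and van Strien \cite{MMS}, such a map has no wandering interval, and all its periodic orbits of sufficiently large period are hyperbolic repelling. If a cycle of intervals of period $r$ has no turning point in the interiors, then $f^{2r}$ maps $J_0$ increasingly into itself. So it has a fixed point there with derivative at most $1$, and the period of this point is at least $r/2$. Such cycles therefore have bounded periods. Apply Proposition \ref{classic} and Theorem \ref{main}. $\Box$

\section{Infinitely many turning points}

\begin{thm}\label{counter}
There is a continuous map $g:[0,1]\to[0,1]$ with $g(x)\ge x$ for all $x$, which is not a factor of a finite automaton.
\end{thm}
All orbits of this map converge to fixed points. So it settles, and every point is asymptotically periodic.

\medskip\noindent
Proof: Let $\Lambda$ be the middle third Cantor set, and $g_0(x)=x+\mathrm{dist}(x,\Lambda)/2$. For each $n\ge1$ and each gap of $\Lambda$ of length at least $3^{-n}$, choose a finite segment of a $g_0$-orbit in this gap. It should begin within $3^{-n}$ of the left end of the gap, and end within $3^{-n}$ of the right end. In a fixed gap, take the segments for different $n$ on the orbits of different terms of a strictly monotone sequence converging inside one fundamental domain. Then every chosen point is isolated among the chosen points.

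Near the last point of each segment, raise $g_0$ so that this point is mapped to the first point of the next segment with the same $n$, if there is one. Do this in disjoint small neighbourhoods which contain no other chosen point. The rise is at most $3^{1-n}$, and each $n$ has finitely many segments. So we obtain a continuous map $g\ge g_0$. For each $n$ the segments join into part of the orbit of a point $y^n$. Every open interval meeting $\Lambda$ is visited by the orbit of $y^n$ for all large $n$.

Suppose that $\varphi$ is a factor map from a finite automaton $(X,F)$ onto $([0,1],g)$, and $\varphi(u^n)=y^n$. Call a tape \emph{idle} in an interval $U$ for $n$, if it does not move along the orbit of $u^n$ at any time $i$ with $g^i(y^n)\in U$. Choose an open interval $U$ meeting $\Lambda$ and an infinite set $S$ of indices, so that the set of tapes idle in $U$ for all $n\in S$ is maximal. Call the other tapes \emph{busy}.

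In any open interval $V\subseteq U$ meeting $\Lambda$, the number of moves of a busy tape tends to infinity along $S$. Otherwise it is at most some $m$ for infinitely many $n$. The interval $V$ contains $m+1$ disjoint open intervals meeting $\Lambda$, and the tape would be idle in one of them for infinitely many $n$. This contradicts maximality.

Choose open intervals $V_0<V_1<\cdots<V_{5|\Pi|}$ in $U$ which meet $\Lambda$ and have disjoint closures. Choose $k\ge1$ such that the images under $\varphi$ of configurations related by $\approx_k$ differ by less than half the least distance between these intervals. Fix $n\in S$ so large that the orbit of $y^n$ visits each $V_j$, and each busy tape moves at least $k$ times in each of them. Take one visit to each $V_{5j}$. At two of these times $s<t$ the vectors of first letters coincide. Between $s$ and $t$ the orbit stays in $U$, and passes through four of the intervals, say $V_{j+1},\dots,V_{j+4}$.

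Define a configuration $z$ as follows. Its idle tapes are those of $F^s(u^n)$. Each busy tape holds the infinite repetition of the word removed from it, or written in front of it, between times $s$ and $t$. Since the first letters at times $s$ and $t$ agree, $z$ makes the same $t-s$ moves as $F^s(u^n)$, and returns to itself.

At a time $i$ spent in $V_{j+2}$ or $V_{j+3}$, every busy tape has moved at least $k$ times since $s$, and will move at least $k$ times before $t$. Hence $F^{i-s}(z)\approx_kF^i(u^n)$. So the periodic orbit of $\varphi(z)$ has a point near $V_{j+2}$ and a different point near $V_{j+3}$. This is impossible, because all periodic points of $g$ are fixed. $\Box$

\end{document}
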